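\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\Alt}{\mathop{\mathrm{Alt}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Cen}{\mathbf C}
\newcommand{\OO}{\mathbf O}
\newcommand{\Zen}{\mathbf Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{TW}{Thompson--Wielandt theorem}
\newtheorem*{GT}{Glauberman's theorem}
\newtheorem*{GW}{Gardiner--Weiss theorem}

\title[Affine and soluble semiprimitive local actions]{Vertex-stabilisers for affine and soluble semiprimitive local actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

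\begin{abstract}
Let $G$ be a vertex-transitive group of automorphisms of a connected graph, with finite vertex-stabiliser $G_v$. Spiga proved that, if $G_v$ induces a primitive group of affine type on the neighbours of $v$, then only the identity of $G$ fixes every vertex of a ball of radius $4$.

We prove that this radius, which is optimal, suffices whenever the induced group is semiprimitive and has a soluble transitive normal subgroup. In the affine case we also determine all the groups $G_v$ for which some non-identity element fixes the neighbours of both ends of an edge. They are built by wreath products from three classical examples of valency $3$ and $4$. This gives the exact maximum of $|G_v|$ for every affine local action.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\Gamma$ is a connected simple graph and $G\leq\Aut(\Gamma)$ is vertex-transitive with finite vertex-stabilisers. The \emph{local action} is the permutation group $G_v^{\Gamma(v)}$ that the stabiliser $G_v$ induces on the set $\Gamma(v)$ of neighbours of $v$. We write $G_v^{[i]}$ for the group of elements fixing all vertices within distance $i$ of $v$. For an arc $(u,v)$, we write $G_{uv}$ and $G_{\{u,v\}}$ for the arc- and edge-stabiliser, and we put $G_{uv}^{[i]}=G_u^{[i]}\cap G_v^{[i]}$.

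The Weiss Conjecture~\cite{WeissConj} asserts that $|G_v|$ is bounded in terms of the valency when the local action is primitive. Poto\v{c}nik, Spiga and Verret~\cite{PSV} extended the conjecture to \emph{semiprimitive} local actions, that is, to transitive groups all of whose normal subgroups are transitive or semiregular.

Suppose that the local action is primitive of affine type, of degree $r^\ell$ with $r$ prime. Weiss~\cite{WeissFact} showed that $G_{uv}^{[1]}=1$ if $r\geq5$. Spiga~\cite{Spiga}, in work based on ideas of Stellmacher, used the Local $C(G,T)$ Theorem~\cite{CGT} to show that $G_{uv}^{[2]}=1$ if $r=3$ and $G_{uv}^{[3]}=1$ if $r=2$. For the other primitive types we refer to Trofimov~\cite{Trofimov}.

On the semiprimitive side, Giudici and Morgan~\cite{GM2} studied local actions with a nilpotent regular normal subgroup. They proved that $G_{uv}^{[1]}=1$ when the valency is coprime to $6$. For the other valencies they obtained structural information, but no bound. In~\cite{GM1} they bounded $|G_v|$ when the local action is an elementary abelian $3$-group extended by inversion.

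Our first result contains the theorem of~\cite{Spiga}. It also applies to all the local actions of~\cite{GM1,GM2}, and to every soluble semiprimitive group.

\begin{theorem}\label{thm1}
Suppose that $G_v^{\Gamma(v)}$ is semiprimitive and has a soluble transitive normal subgroup, and let $(u,v)$ be an arc. Then either $G_{uv}^{[1]}=1$, or there are $p\in\{2,3\}$ and $n\geq1$ such that
\begin{description}
\item[(a)] $G_{uv}^{[1]}$ is a $p$-group and $G_{uv}^{[p]}=1$;
\item[(b)] $G_v$ preserves a partition of $\Gamma(v)$ into $(p+1)^n$ blocks, on which it induces a group between $\PSL_2(p)^n$ and $\Sym(p+1)\wr\Sym(n)$ in product action.
\end{description}
In particular, $G_v^{[4]}=1$.
\end{theorem}

For affine local actions we replace the bound by a classification.

\begin{theorem}\label{thm2}
Suppose that $G_v^{\Gamma(v)}$ is primitive of affine type and that $G_{uv}^{[1]}\neq1$. Then, for some $n\geq 1$ and some transitive $K\leq\Sym(n)$, one of the following holds:
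\begin{description}
\item[(a)] $G_v^{\Gamma(v)}=\Sym(3)\wr K$, of degree $3^n$, and $G_v\cong\Sym(4)^n\rtimes Y$, where $Y\leq C_2\wr K$ projects onto $K$ and acts on $\Sym(4)^n$ by permuting coordinates;
\item[(b)] $G_v^{\Gamma(v)}=\Sym(4)\wr K$, of degree $4^n$, and $G_v\cong P\wr K$, where $P$ is a maximal parabolic subgroup of $\PSL_3(3)$ or of $G_2(3)$, of order $432$ or $11664$ respectively.
\end{description}
Conversely, every choice of $K$, and of $Y$ or $P$, occurs for some finite graph.
\end{theorem}

The examples include groups with $G_v^{[p]}\neq1$ for both primes $p$ and all $n$, so none of the radii in Theorem~\ref{thm1} can be lowered. Theorem~\ref{thm2} also gives the best constant in the affine case of the Weiss Conjecture.

\begin{corollary}\label{cor}
Let $L$ be a primitive group of affine type and degree $d=r^\ell$. The maximum of $|G_v|$, over all $(\Gamma,G)$ with local action $L$, is
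\[
\begin{cases}
|L|\max\{|L|/d,\,8^n\}&\text{if }L=\Sym(3)\wr K\text{ and }d=3^n,\\
|L|\max\{|L|/d,\,486^n\}&\text{if }L=\Sym(4)\wr K\text{ and }d=4^n,\\
|L|^2/d&\text{otherwise.}
\end{cases}
\]
For $d\notin\{3,4\}$, the maximum over all such $L$ of degree $d$ is $d\,|\GL_\ell(r)|^2$.
\end{corollary}

The proof in~\cite{Spiga} needs a certain $p$-subgroup to be a Sylow subgroup of its normal closure. This is not available in Theorem~\ref{thm1}, and we do not use the Local $C(G,T)$ Theorem. We start, as do~\cite{WeissFact,GM2}, from a theorem of Glauberman. We then adapt an argument of Baumann~\cite{Baumann} and apply the amalgam method in the manner of Stellmacher~\cite{Stellmacher}. The main new step is the counting argument in Lemma~\ref{btwo}. We prove nothing about local actions that have no soluble transitive normal subgroup.

\section{Preliminaries}

\begin{hypothesis}\label{hyp}{\rm The local action is semiprimitive and has a soluble transitive normal subgroup, and $G_{uv}^{[1]}\neq1$.}
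\end{hypothesis}

We assume this throughout the section. The group $G$ is arc-transitive, and $(x,y)$ denotes an arbitrary arc. We call a subgroup of $G_x$ \emph{transitive} if it is transitive on $\Gamma(x)$.

\begin{lemma}\label{basic}
{\bf (a)} If $N\leq G_{xy}$ is normal in $G_{\{x,y\}}$ and is normalised by a transitive subgroup of $G_x$, then $N=1$.

{\bf (b)} A normal subgroup of $G_x$ containing an element of $G_{xy}\setminus G_x^{[1]}$ is transitive.
\end{lemma}
\begin{proof}
In (a), connectedness makes the normaliser of $N$ vertex-transitive, so $N$ fixes every vertex. Part (b) is semiprimitivity.
\end{proof}

We quote two results. The first is~\cite[Corollary~3]{SpigaTW}, whose proof uses finiteness only for the stabilisers.

\begin{TW}
The group $G_{xy}^{[1]}$ is a $p$-group for some prime $p$.
\end{TW}

We fix this prime. An elementary abelian $p$-group $A$ acting faithfully on a finite $\mathbb F_p$-space $V$ is an \emph{offender} if $|V:\Cen_V(A)|\leq|A|$. For the second result see~\cite{Glauberman} and~\cite[Section~9.3]{KS}.

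\begin{GT}
Let $X\neq1$ be a soluble subgroup of $\GL(V)$ that is generated by offenders and has $\OO_p(X)=1$. Then $p\in\{2,3\}$,
\[X=S_1\times\cdots\times S_n\quad\text{and}\quad V=\Cen_V(X)\times N_1\times\cdots\times N_n,\]
where $S_i\cong\SL_2(p)$ and $N_i=[V,S_i]$ has order $p^2$. Every offender $A\leq X$ satisfies $A=\prod_i(A\cap S_i)$ and $|A|=|V:\Cen_V(A)|$.
\end{GT}

The usual statement concerns \emph{best} offenders, namely those $A$ for which $|A||\Cen_V(A)|$ does not increase on passing to a subgroup. Applied to the normal subgroup that these generate, it shows that $|A||\Cen_V(A)|$ never exceeds $|V|$. So every offender in $X$ is best, and the form above follows.

For a $p$-group $R$, let $\mathcal A(R)$ be the set of elementary abelian subgroups of largest order, and let $J(R)=\langle\mathcal A(R)\rangle$. Put
\[Q_x=\OO_p(G_x^{[1]}),\qquad Z_x=\Omega_1(\Zen(Q_x)),\qquad T=Q_xQ_y,\qquad J=J(T).\]
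Then $1\neq G_{xy}^{[1]}\leq Q_x\cap Q_y$ and $T\unlhd G_{\{x,y\}}$. Let $Z_x^*$ be the direct sum of the factors of a $G_x$-composition series of $Z_x$, and let $D_x=\Cen_{G_x}(Z_x^*)$. Bars denote images in $G_x/D_x$. Since $Z_x^*$ is semisimple, $Q_x\leq D_x$ and $\OO_p(\overline{G_x})=1$.

\begin{lemma}\label{D}
The group $L_x=\langle T^{G_x}\rangle$ is soluble, $D_x$ is not transitive, and $T\cap G_x^{[1]}=T\cap D_x=Q_x$.
\end{lemma}
\begin{proof}
The $p$-group $T\cap G_x^{[1]}$ is normal in $G_x^{[1]}$, so it equals $Q_x$. Hence $[G_x^{[1]},L_x]\leq Q_x$. Let $R\leq G_x$ be the preimage of a soluble transitive normal subgroup of the local action. Then $RT\unlhd RG_{xy}=G_x$, so $L_x\leq RT$. Thus both $L_x^{\Gamma(x)}$ and $L_x\cap G_x^{[1]}$ are soluble.

By Lemma~\ref{basic}, $T\neq Q_x$ and $L_x$ is transitive. Therefore $L_x=\langle T^{L_x}\rangle$. Suppose that $D_x$ is transitive. Then $L_x\leq D_xT$ as above, so $L_x$ induces a $p$-group on $Z_x$. A $p$-group is not the normal closure of a proper subgroup, so $L_x=T\Cen_{L_x}(Z_x)$. Hence $L_x$ centralises $\Omega_1(\Zen(T))\cap Q_x\cap Q_y\neq1$, contrary to Lemma~\ref{basic}(a). So $D_x$ is not transitive, and Lemma~\ref{basic}(b) gives $T\cap D_x\leq G_x^{[1]}$.
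\end{proof}

\begin{lemma}\label{FF}
Glauberman's theorem applies to $\langle\overline J^{\,G_x}\rangle$ acting on $Z_x^*$. Denote the resulting factors by $S_i$ and $N_i$, for $i\in I_x$. Then $G_{xy}$ is transitive on $I_x$, and $\overline J$ is a Sylow $p$-subgroup of $\prod_iS_i$. For $A\in\mathcal A(T)$ we have $(A\cap Q_x)Z_x\in\mathcal A(T)$ and
\[|\overline A|=|Z_x:\Cen_{Z_x}(A)|=|Z_x^*:\Cen_{Z_x^*}(A)|.\]
In particular, $\mathcal A(Q_x)\subseteq\mathcal A(T)$.
\end{lemma}
\begin{proof}
Let $A\in\mathcal A(T)$. As $(A\cap Q_x)Z_x$ is elementary abelian, its order is at most $|A|$. Hence
\[|\overline A|=|A:A\cap Q_x|\geq|Z_x:Z_x\cap A|\geq|Z_x:\Cen_{Z_x}(A)|\geq|Z_x^*:\Cen_{Z_x^*}(A)|.\]
Also $\overline J\neq1$, for otherwise $J=J(Q_x)\unlhd G_x$, contrary to Lemma~\ref{basic}(a). So Glauberman's theorem applies. It forces equality throughout, and it gives $\overline J=\prod_i(\overline J\cap S_i)$.

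The $N_i$ are the non-trivial homogeneous components of $Z_x^*$ for $\prod_iS_i$, so $G_x$ acts on $I_x$. Let $O$ be an orbit containing an index $i$ with $\overline J\cap S_i\neq1$. The preimage of $\prod_{i\in O}S_i$ is transitive by Lemma~\ref{basic}(b). Therefore $G_{xy}$ is transitive on $O$, and the $p$-group $\prod_{k\notin O}(\overline J\cap S_k)$ is normal in $\overline{G_x}$, hence trivial. The conjugates of $\overline J$ generate $\prod_iS_i$, so $O=I_x$ and $\overline J\cap S_i\neq1$ for all $i$.
\end{proof}

Put $n=|I_x|$ and
\[\Omega=\Omega_1(\Zen(J)),\qquad B=B_{xy}=\Cen_T(\Omega),\qquad W_x=\Omega Z_x,\qquad P_x=B\cap Q_x.\]
Note that $J\leq B\unlhd G_{\{x,y\}}$. Also, $\Omega$ is the intersection of the members of $\mathcal A(T)$, and it contains every element of order $p$ in $\Cen_T(J)$. The next lemma is Baumann's argument.

\begin{lemma}\label{Baumann}
The groups $W_x\leq P_x$ are normal in $G_x$, and so do not depend on $y$. Moreover, $W_x$ is elementary abelian and $P_x=\Cen_B(W_x)$.
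\end{lemma}
\begin{proof}
Let $A\in\mathcal A(T)$ and $g\in G_x$. The group $(A\cap Q_x)Z_x$ lies in $\mathcal A(Q_x)\subseteq\mathcal A(T^g)$, so it contains $\Omega^g$. Thus $W_x$ is an elementary abelian subgroup of $Q_x$, and $[\Omega^g,A]\leq Z_x$. It follows that $W_x$ is normalised by the transitive group $\langle J^{G_x}\rangle$, as well as by $G_{xy}$. So $W_x\unlhd G_x$ and $P_x=\Cen_{Q_x}(W_x)\unlhd G_x$. Finally, $\Cen_B(W_x)\leq T\cap D_x=Q_x$.
\end{proof}

The $G_x$-module $N=\prod_iN_i$ is irreducible. Choose $G_x$-invariant subgroups $M_0<M_1\leq Z_x$ with $M_1/M_0=N$. For $i\in I_x$, choose $t_i=t_i(x,y)$ in a member of $\mathcal A(T)$ with $1\neq\overline{t_i}\in S_i$, and put $B_i(x,y)=\langle t_i\rangle P_x$.

\begin{lemma}\label{transv}
\begin{description}
\item[(a)] The element $t_i$ induces a transvection on $W_x/M_0$ with centre $[N_i,t_i]$. If $H_i/M_0$ is its axis, then $\Omega=\bigcap_iH_i$ has index $p^n$ in $W_x$.
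\item[(b)] The group $B/P_x$ is elementary abelian, the $t_i$ form a basis of it, and $[W_x,B]\leq\Omega\cap M_1$.
\item[(c)] $B=P_xP_y$ and $\Omega=W_x\cap W_y$.
\end{description}
\end{lemma}
\begin{proof}
For $A\in\mathcal A(T)$, Lemma~\ref{FF} gives
\[|N:\Cen_N(A)|=|Z_x:M_1\Cen_{Z_x}(A)|\cdot|M_1:M_0\Cen_{M_1}(A)|\cdot|M_0:\Cen_{M_0}(A)|.\]
The middle factor is at least the left side, so the other two factors are $1$. Thus $A$ centralises $M_0$, and $W_x=M_1\Cen_{W_x}(A)$. So the $t_i$ induce transvections as stated, and their axes are independent hyperplanes, even after intersection with $N$.

We have $AP_x=\langle t_i\mid i\in I\rangle P_x$ for some $I\subseteq I_x$. Then $\Cen_{W_x}(A)\leq\bigcap_{i\in I}H_i$, and both groups have index $p^{|I|}$ in $W_x$. Intersecting over all $A$ proves (a).

Now $M_0\leq\Omega$, $W_x=\Omega M_1$ and $(\Omega\cap M_1)/M_0=\prod_i[N_i,t_i]$. So $B$ centralises each $[N_i,t_i]$ and all summands of $Z_x^*$ other than $N$. Being a $p$-group, it acts on $N_i$ as $\langle t_i\rangle$. Hence $\overline B=\overline J$, and (b) follows.

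If $J(Q_y)\leq Q_x$, then $J(Q_y)=J(Q_x)$, contrary to Lemma~\ref{basic}(a). So some $A\in\mathcal A(Q_y)$ has $\overline A\neq1$. As $A\leq P_y$, the group $\overline{P_y}$ contains one $\overline{t_i}$, and by transitivity it contains them all. Thus $B=P_xP_y$. Consequently $W_x\cap W_y$ centralises $J$, and so equals $\Omega$.
\end{proof}

Put $X_x=\langle B^{G_x}\rangle$. This group is transitive, so $X_x=\langle B^{X_x}\rangle$. It centralises $M_0$ and $W_x/M_1$, and $\overline{X_x}=\prod_iS_i$. The \emph{$i$th coordinate} of $y\in\Gamma(x)$ is the Sylow $p$-subgroup $\overline{B_i(x,y)}$ of $S_i$. Two neighbours of $x$ are \emph{$i$-opposite} if their $i$th coordinates differ. For $I\subseteq I_x$, put $W^I=\bigcap_{k\notin I}H_k$, with $W^{I_x}=W_x$.

\begin{lemma}\label{offender}
If $A\leq B$, then $|AP_x/P_x|\leq|W_x:\Cen_{W_x}(A)|$. If equality holds, then for some $I\subseteq I_x$ we have
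\[AP_x=\langle t_i\mid i\in I\rangle P_x,\qquad W_x=W^I\Cen_{W_x}(A),\qquad[W^I,B]=[W_x,A].\]
\end{lemma}
\begin{proof}
Take $I$ minimal with $A\leq\langle t_i\mid i\in I\rangle P_x$. The centres $[N_i,t_i]$ are independent, so $\Cen_{W_x}(A)\leq\bigcap_{i\in I}H_i$. Therefore
\[|AP_x/P_x|\leq p^{|I|}\leq|W_x:\Cen_{W_x}(A)|.\]
If equality holds, then $\Cen_{W_x}(A)=W^{I_x\setminus I}$, and the first two assertions follow.

Draw an arrow from $i$ to $k$ whenever $[W^{\{k\}},t_i]\neq1$. No arrow leaves $I$. As $G_{xy}$ is transitive on $I_x$, all in-degrees and out-degrees are equal, so no arrow enters $I$. Hence $[W^I,B]=[W^I,A]=[W_x,A]$.
\end{proof}

Let $b$ be the least distance between vertices $x,z$ with $W_x\nleq P_z$. It exists because $W_x\neq1$, and $b\geq1$. If $x$ and $z$ are at distance less than $b$, then $[W_x,W_z]=1$.

\begin{lemma}\label{depth}
For every walk $(x_0,\ldots,x_b)$, the group $A=W_{x_b}$ lies in $B_{x_0x_1}$ and gives equality in Lemma~\ref{offender} for the arc $(x_0,x_1)$. Moreover, $G_{uv}^{[b+1]}=1$.
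\end{lemma}
\begin{proof}
We have $W_{x_b}\leq P_{x_1}\leq B_{x_0x_1}$, and likewise $W_{x_0}\leq B_{x_bx_{b-1}}$. So
\[|W_{x_b}P_{x_0}/P_{x_0}|\leq|W_{x_0}:\Cen_{W_{x_0}}(W_{x_b})|=|W_{x_0}P_{x_b}/P_{x_b}|,\]
and equality follows by symmetry.

Now choose the walk with $W_{x_0}\nleq P_{x_b}$. Since $W_{x_0}\leq Z_{x_0}W_{x_1}$, we get $Z_{x_0}\nleq P_{x_b}$, that is, $Z_{x_0}\nleq G_{x_b}^{[1]}$. But $Z_{x_0}$ centralises $G_{x_b}^{[b+1]}$, because this group lies in $G_{x_0x_1}^{[1]}\leq Q_{x_0}$. By Lemma~\ref{basic}(b), the centraliser of $G_{x_b}^{[b+1]}$ in $G_{x_b}$ is transitive. Lemma~\ref{basic}(a) now gives $G_{x_bx_{b-1}}^{[b+1]}=1$.
\end{proof}

It remains to bound $b$. Put $\rho_i(x,y)=[W_x,t_i(x,y)]$.

\begin{lemma}\label{F}
Suppose that $b\geq2$.
\begin{description}
\item[(a)] The group $F_x=[W_y,P_x]$ does not depend on $y\in\Gamma(x)$. It is centralised by $X_x$, and $F_x\cap F_y=1$.
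\item[(b)] Each $t_i$ induces a transvection on $W_x$ with axis $H_i$, and $[W_x,B]=F_y$ is the direct product of the centres $\rho_i(x,y)$. If $a\in B$ and $|[W_x,a]|=p$, then $\langle a\rangle P_x=B_i(x,y)$ for some $i$.
\item[(c)] For $y,y'\in\Gamma(x)$, we have $[\rho_k(x,y),t_i(x,y')]\neq1$ if and only if $k=i$ and $y,y'$ are $i$-opposite.
\end{description}
\end{lemma}
\begin{proof}
Take a walk $(x_1,\ldots,x_{b+1})$ with $[W_{x_1},W_{x_{b+1}}]\neq1$. By Lemmas~\ref{offender} and~\ref{depth}, there is $W'\leq W_{x_{b+1}}$ with $W'\nleq P_{x_1}$ and
\[[W',P_{x_b}]\leq[W_{x_{b+1}},W_{x_1}]\leq W_{x_1}.\]
Let $x_0$ be any neighbour of $x_1$. The same lemmas give $W_{x_0}=W''C$, where $C=W_{x_0}\cap P_{x_b}$ and $[W'',P_{x_1}]\leq W_{x_b}$. As $b\geq2$, the group $W'$ centralises $[W'',P_{x_1}]$. It also normalises $CW_{x_1}$, and hence $[CW_{x_1},P_{x_1}]=[C,P_{x_1}]$.

So $W'$ normalises $[W_{x_0},P_{x_1}]$ for every $x_0\in\Gamma(x_1)$. The elements of $G_{x_1}$ with this property form a normal subgroup, which is transitive by Lemma~\ref{basic}(b). Hence the groups $[W_{x_0},P_{x_1}]$ coincide.

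By Lemma~\ref{transv}(b), $F_x$ is centralised by every $B_{xy}$, and so by $X_x$. Lemma~\ref{basic}(a) gives $\Cen_{W_x}(X_x)\cap\Cen_{W_y}(X_y)=1$. This proves (a). It also shows that $[W_x,B]=F_y$ meets $M_0$ trivially. Thus the commutators in (b) and (c) can be computed modulo $M_0$, where the assertions follow from Lemma~\ref{transv} and the action of $\prod_iS_i$ on $N$.
\end{proof}

For the rest of this section assume that $b\geq2$. As $X_y$ is transitive on $\Gamma(y)$ and centralises $F_y$, the set
\[\Pi_y=\{\rho_i(x,y)\mid i\in I_x\}\]
depends only on $y$. The group $G$ is transitive on the triples $(x,y,\sigma)$ with $x\in\Gamma(y)$ and $\sigma\in\Pi_y$. For $\sigma=\rho_i(x,y)$, we call $i$ the \emph{index} of the triple and put $W(x,y,\sigma)=W^{\{i\}}$. These $n$ groups generate $W_x$, and
\begin{equation}\label{eq1}
[W(x,y,\sigma),B_{xy}]=\sigma.
\end{equation}
A walk $(x_0,\ldots,x_b)$ is \emph{$\sigma$-critical} if $\sigma\in\Pi_{x_1}$ and $W(x_0,x_1,\sigma)\nleq P_{x_b}$. By transitivity, such a walk exists for every triple $(x_0,x_1,\sigma)$.

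\begin{lemma}\label{reverse}
Let $(x_0,\ldots,x_b)$ be $\sigma$-critical and let $i$ be the index of $(x_0,x_1,\sigma)$. Then the reversed walk is $\sigma$-critical, so that $\sigma\in\Pi_{x_{b-1}}$ and $\sigma\leq W_{x_b}$. Moreover, $\langle t\rangle P_{x_0}=B_i(x_0,x_1)$ for some $t\in W(x_b,x_{b-1},\sigma)$.
\end{lemma}
\begin{proof}
Let $w\in W(x_0,x_1,\sigma)\setminus P_{x_b}$. Then $[W_{x_b},w]=\sigma$ by~\eqref{eq1}. By Lemma~\ref{F}(b), there is $k$ with $\langle w\rangle P_{x_b}=B_k(x_b,x_{b-1})$ and $\sigma=\rho_k(x_b,x_{b-1})$. So $w$ does not centralise $W(x_b,x_{b-1},\sigma)$, and the reversed walk is $\sigma$-critical. The same argument for the reversed walk yields $t$.
\end{proof}

\begin{lemma}\label{btwo}
We have $b\leq2$.
\end{lemma}
\begin{proof}
For a triple $(x,y,\sigma)$ of index $i$, let $Y=Y(x,y,\sigma)$ be the smallest subnormal subgroup of $X_x$ containing $B_i(x,y)$. Then $Y$ is generated by the groups $B_i(x,y^h)$ with $h\in Y$. Also $\overline Y=S_i$, since no proper subnormal subgroup of $S_i$ contains $\overline{t_i}$. By Lemma~\ref{F}(c), $Y$ centralises $\rho_k(x,y)$ for $k\neq i$. Define
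\[\Sigma(x,y,\sigma)=\{\rho\in\Pi_x\mid Y\text{ does not normalise }W(y,x,\rho)W_x\}.\]

\begin{claim}\label{c1}
The sets $\Sigma(x,y,\sigma)$ are non-empty and all have the same size.
\end{claim}

\noindent The sizes agree because $G$ is transitive on triples. By Wielandt's join theorem, $\langle Y(x,y,\sigma)\mid\sigma\in\Pi_y\rangle$ is subnormal in $X_x$. It contains $B_{xy}$, so it equals $X_x$. If the sets were empty, then $X_x$ would normalise $W_yW_x$, contrary to Lemma~\ref{basic}(a).~$_\blacksquare$

\begin{claim}\label{c2}
Let $(x_1,\ldots,x_{b+1})$ be $\sigma$-critical, let $i$ be the index of $(x_1,x_2,\sigma)$ and let $\rho\in\Sigma(x_1,x_2,\sigma)$. Then there is $g\in Y=Y(x_1,x_2,\sigma)$ such that $x_0=x_2^g$ is $i$-opposite to $x_2$ and $(x_0,\ldots,x_b)$ is $\rho$-critical.
\end{claim}

\noindent Let $Y_0$ be generated by $B_i(x_1,x_2)$ and by those $B_i(x_1,x_2^h)$, with $h\in Y$, for which $x_2^h$ is $i$-opposite to $x_2$. Then $\overline{Y_0}=S_i$. So each remaining $B_i(x_1,x_2^h)$ is $Y_0$-conjugate to one of these generators, and $Y_0=Y$.

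Now $B_i(x_1,x_2)$ normalises $W(x_2,x_1,\rho)W_{x_1}$, so one of the other generators, say $B_i(x_1,x_2^h)$, does not. Put $g=h^{-1}$. Then $x_0$ is $i$-opposite to $x_2$. Since $g$ centralises $\rho$, the group $B_i(x_1,x_2)$ does not normalise $W(x_0,x_1,\rho)W_{x_1}$, although $P_{x_1}$ does. By Lemma~\ref{reverse}, some $t\in W(x_{b+1},x_b,\sigma)$ fails to normalise it. As $[P_{x_b},t]\leq\sigma\leq W_{x_1}$, this forces $W(x_0,x_1,\rho)\nleq P_{x_b}$.~$_\blacksquare$

\smallskip

Suppose that $b\geq3$. Start with a $\sigma_{b-1}$-critical walk $(x_{b-1},\ldots,x_{2b-1})$ and extend it to the left $b-2$ times by Claims~\ref{c1} and~\ref{c2}. We obtain a walk $(x_1,\ldots,x_{2b-1})$ in which $(x_m,\ldots,x_{m+b})$ is $\sigma_m$-critical for $1\leq m\leq b-1$. Write $i_m$, $Y_m$ and $\Sigma_m$ for the index, the group and the set attached to $(x_m,x_{m+1},\sigma_m)$. For $2\leq m\leq b-1$, the construction gives:
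\begin{itemize}
\item $\sigma_{m-1}\in\Sigma_m$;
\item $x_{m-1}=x_{m+1}^{g_m}$ for some $g_m\in Y_m$;
\item $x_{m-1}$ and $x_{m+1}$ are $i_m$-opposite.
\end{itemize}
Keep this walk fixed and let $\rho\in\Sigma_1$ be arbitrary. By Claim~\ref{c2}, there is $x_0$ such that $(x_0,\ldots,x_b)$ is $\rho$-critical. In particular, $\rho\in\Pi_{x_{b-1}}$ and $\rho\leq W_{x_b}$.

\begin{claim}\label{c3}
The integer $b$ is even and $\rho\neq\sigma_{b-2}$.
\end{claim}

\noindent Suppose that $2\leq m\leq b-1$ and $\rho\in\Pi_{x_{m-1}}$, say $\rho=\rho_k(x_m,x_{m-1})$. As $m<b$, the group $W_{x_{m+b}}$ centralises $W_{x_b}$, and hence $\rho$. By Lemma~\ref{reverse}, so does $B_{i_m}(x_m,x_{m+1})$. Lemma~\ref{F}(c) now gives $k\neq i_m$. Thus $g_m$ centralises $\rho_k(x_m,x_{m+1})$, and
\[\rho=\rho_k(x_m,x_{m+1})^{g_m}=\rho_k(x_m,x_{m+1})\in\Pi_{x_{m+1}}\setminus\{\sigma_m\}.\]
Since $\rho\in\Pi_{x_1}$, this applies in turn to all even $m$ with $2\leq m\leq b-1$. If $b$ is odd, we get $\rho\leq F_{x_b}\cap F_{x_{b-1}}=1$, a contradiction. So $b$ is even, and the case $m=b-2$ gives $\rho\neq\sigma_{b-2}$.~$_\blacksquare$

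\begin{claim}\label{c4}
$\rho\in\Sigma_{b-1}$.
\end{claim}

\noindent Otherwise $g_{b-1}$ normalises $W(x_b,x_{b-1},\rho)W_{x_{b-1}}$. This group then lies in $W_{x_{b-2}}W_{x_{b-1}}$, so it centralises $W_{x_0}$. That contradicts Lemma~\ref{reverse}.~$_\blacksquare$

\smallskip

Claims~\ref{c3} and~\ref{c4} show that $\Sigma_1\subseteq\Sigma_{b-1}\setminus\{\sigma_{b-2}\}$. Since $\sigma_{b-2}\in\Sigma_{b-1}$, this contradicts Claim~\ref{c1}.
\end{proof}

Suppose now that $b=2$. For $\rho\in\Pi_x$, put
\[V_x^\rho=\langle W(z,x,\rho)\mid z\in\Gamma(x)\rangle W_x,\qquad V_x=\prod_{\rho\in\Pi_x}V_x^\rho.\]
These groups lie in $P_x$ and are normalised by $X_x$, and $[V_x^\rho,P_x]=\rho$ by~\eqref{eq1}. So $V_x^\rho/\rho$ is elementary abelian, and distinct $V_x^\rho$ commute. The group $V_x\unlhd G_x$ contains $W_z$ for all $z\in\Gamma(x)$, so it is not abelian. Since $[W_y,V_x^\rho]\leq\rho$, Lemmas~\ref{F}(b) and~\ref{reverse} give
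\begin{equation}\label{eq2}
V_x^\rho P_y=B_j(y,x)\quad\text{when }\rho=\rho_j(y,x).
\end{equation}
Also, since $[P_y,V_y]=F_y$, we have
\begin{equation}\label{eq3}
[P_x\cap P_y,V_y]\leq W_x\leq\Zen(V_x).
\end{equation}

\begin{lemma}\label{pthree}
If $b=2$, then $p=3$.
\end{lemma}
\begin{proof}
Suppose that $p=2$. Fix $\sigma\in\Pi_y$ and an involution $t\in V_y^\sigma\setminus P_x$. Let $\rho\in\Pi_x$, and take an involution $w\in V_x^\rho\setminus P_y$. By~\eqref{eq2}, $V_x^\rho=\langle w\rangle(V_x^\rho\cap P_y)$.

The element $[w,t]=ww^t$ lies in $V_x^\rho\cap V_y^\sigma$, so its square lies in $\rho\cap\sigma=1$. Hence it commutes with $w$. For $c\in V_x^\rho\cap P_y$, we get from~\eqref{eq3} that
\[[w^t,c]=[w^t,c^t]=[w,c]^t=[w,c].\]
So $[w,t]$ commutes with $c$ too, and therefore lies in $\Zen(V_x)$.

Together with~\eqref{eq3}, this shows that $t$ centralises $V_x/\Zen(V_x)$. By Lemma~\ref{basic}(b), so does a transitive subgroup of $G_x$. Then $V_x=W_y\Zen(V_x)$ is abelian, a contradiction.
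\end{proof}

\section{Proof of Theorem~\ref{thm1}}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We may assume Hypothesis~\ref{hyp}. By Lemma~\ref{FF}, $p\in\{2,3\}$. Lemmas~\ref{btwo} and~\ref{pthree} give $b\leq p-1$, so $G_{uv}^{[p]}=1$ by Lemma~\ref{depth}. In particular, $G_v^{[4]}\leq G_{uv}^{[3]}=1$.

The coordinates define a $G_v$-equivariant map from $\Gamma(v)$ to $\prod_{i\in I_v}\Syl_p(S_i)$. The group $X_v$ induces $\PSL_2(p)^n$ on the latter set, so the map is onto. Its fibres are the blocks in (b).
\end{proof}

\section{Proofs of Theorem~\ref{thm2} and Corollary~\ref{cor}}

We keep Hypothesis~\ref{hyp} and the notation above, and we assume that the local action is primitive. Then $D_x\leq G_x^{[1]}$, and a neighbour of $x$ is determined by its coordinates.

Let $E_i=E_i(x)$ be the group generated by the $p'$-elements of the preimage of $S_i$ in $X_x$. Put $U_i=U_i(x)=[W_x,E_i]$ and $E=E(x)=\prod_iE_i$. Then $E_i\unlhd X_x$, and $E$ is transitive.

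\begin{lemma}\label{prim}
We have $X_x/P_x\cong\SL_2(p)^n$ and $W_x=\Cen_{W_x}(X_x)\times\prod_iU_i$, with $U_i\cong N_i$.
\end{lemma}
\begin{proof}
As $[G_x^{[1]},B]\leq B\cap G_x^{[1]}=P_x$, the group $R=(X_x\cap D_x)/P_x$ is central in $X_x/P_x$. So $X_x/P_x$, like $\SL_2(p)^n$, has a normal $p$-complement $O$. The subgroup $O(B/P_x)$ supplements $R$, so it is normal. It is then the whole group, because $X_x=\langle B^{X_x}\rangle$. Thus $R$ is a $p'$-group.

Since $X_x/P_x$ is generated by $p$-elements, $R$ lies in its derived subgroup. Hence $R$ is a quotient of the Schur multiplier of $\SL_2(p)^n$. This multiplier is a $p$-group, because $\SL_2(p)$ has trivial multiplier and has abelianisation of order $p$. So $R=1$.

Now $E$ acts coprimely on $W_x$, so $W_x=\Cen_{W_x}(E)\times\prod_iU_i$ and $U_i\cong N_i$. The centraliser of $B$ has index $p^n$ both in $W_x$ and in $\prod_iU_i$. Therefore $B$, and with it $X_x$, centralises $\Cen_{W_x}(E)$.
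\end{proof}

Consequently the $t_i$ are transvections on $W_x$, with independent centres $\rho_i(x,y)\leq U_i$, even when $b=1$. Also, $E_i/\OO_p(E_i)$ is $C_3$ or $Q_8$ and acts faithfully and irreducibly on $U_i$, and
\[\OO_p(E_i)=[\OO_p(E_i),E_i]=[P_x,E_i].\]
If $p=3$, every involution of $E_i$ lies in $G_x^{[1]}$ and is central in $X_x$ modulo $P_x$. It inverts $U_i$ and centralises the other factors of $W_x$ in Lemma~\ref{prim}.

\begin{lemma}\label{match}
There is a $G_{\{x,y\}}$-invariant matching of $I_x$ with $I_y$ such that, when matched indices are identified, the following hold.
\begin{description}
\item[(a)] $\OO_p(E_i(x))P_y=B_i(y,x)$. The non-central chief factors of $E_i(x)$ in $\OO_p(E_i(x))$ have order $p^2$, and $E_i(x)/\OO_p(E_i(x))$ acts faithfully on each. If $b=1$, then $\OO_p(E_i(x))=U_i(x)$ and $\rho_i(x,y)=\rho_i(y,x)$.
\item[(b)] $[E_i(x),E_k(x)]=1$ for $i\neq k$.
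\item[(c)] If $p=3$, then each involution of $E_k(y)$ has determinant $-1$ on $U_k(x)$, and $E_k(y)\cap G_{xy}$ centralises $E_i(x)$ for $i\neq k$.
\end{description}
\end{lemma}
\begin{proof}
We first construct the matching and prove (a), together with the following statement.
\begin{itemize}
\item[$(*)$] If $p=3$, an involution of $E_k(y)$ has determinant $-1$ on $U_k(x)$ and centralises $U_i(x)$ for $i\neq k$.
\end{itemize}

\emph{Suppose that $b=1$.} Lemmas~\ref{offender} and~\ref{depth} and the transitivity on $I_x$ give $B=W_yP_x$. Thus $E\leq\langle W_y^{G_x}\rangle$. As $[P_x,W_y]\leq\Omega\leq W_x$, it follows that $E$ centralises $P_x/W_x$. So $\OO_p(E_i)=U_i$.

Next, $[W_y,U_i(x)]=\rho_i(x,y)$ has order $p$. Hence there is $j\in I_y$ with $U_i(x)P_y=B_j(y,x)$ and $\rho_j(y,x)=\rho_i(x,y)$. We match $i$ with $j$. Now $(*)$ follows from $\rho_i(x,y)\leq U_i(y)$ and $U_i(x)/\rho_i(x,y)\cong B_i(y,x)/P_y$.

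\emph{Suppose that $b=2$}, so that $p=3$. By~\eqref{eq2}, $B=V_yP_x$ and $P_x=V_x(P_x\cap P_y)$. By~\eqref{eq3}, $V_y$ centralises $P_x/V_x$, and hence so does $E\leq\langle V_y^{G_x}\rangle$.

Let $j\in I_y$ and $\rho=\rho_j(y,x)$, and consider the $X_x/P_x$-module $M=V_x^\rho/W_x$. It is spanned by the conjugates of the line $\lambda=U_j(y)W_x/W_x$. By~\eqref{eq2} and~\eqref{eq3}, $B$ centralises a hyperplane of $M$.

Some $E_i$ acts non-trivially on $M$. Otherwise $E$ would centralise $V_x/W_x$, by transitivity on $\Pi_x$, and so would normalise $W_xW_y$. Since two conjugates of $\overline{t_i}$ generate $S_i$, the module $[M,E_i]$ has order at most $9$. It is therefore a natural module for $S_i$.

An involution of $E_i$ fixes $y$ and centralises $\rho$, so it normalises $\lambda$. Being central modulo $P_x$, it acts on $M$ as a scalar, which must be $-1$. So $M=[M,E_i]$ is natural. The other $S_k$ act on $M$ as scalars, and hence trivially.

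We thus have a $G_{xy}$-equivariant map $\mu_{yx}\colon j\mapsto i$, which is a bijection by transitivity. Define $\mu_{xy}\colon I_x\to I_y$ in the same way. Let $z$ be an involution of $E_j(y)$. It centralises $F_y$, and so fixes each $k\in I_x$. Putting $\sigma=\rho_k(x,y)$, we may view $U_k(x)/\sigma$ as a line of $V_y^\sigma/W_y$. Hence $z$ has determinant $-1$ on $U_k(x)$ if $\mu_{xy}(k)=j$, and centralises $U_k(x)$ otherwise.

On the other hand, $z$ inverts $\lambda$ and centralises $M/\lambda\cong B_j(y,x)/P_y$. So it does not commute with the irreducible action of $E_i/\OO_3(E_i)$ on $M$. Therefore $z$ does not centralise $U_i(x)$, and $\mu_{xy}(i)=j$. The two maps are thus mutually inverse. This gives the matching and $(*)$.

Finally, $E_i$ centralises $P_x/V_x$ and $V_x/V_x^\rho$, so $\OO_3(E_i)=[V_x^\rho,E_i]$. Coprime action on $V_x^\rho/\rho$ shows that the series
\begin{equation}\label{eq4}
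1<\rho<U_i\rho<\OO_3(E_i)\rho
\end{equation}
has factors $\rho$, $U_i$ and $M$. With~\eqref{eq2}, this proves (a).

\smallskip

Now let $b$ be arbitrary and $k\neq i$. Let $a$ be a $p'$-element of $E_k(x)$ or, if $p=3$, an involution of $E_k(y)$. Then $a$ centralises $U_i(x)$, and hence $E_i/\OO_p(E_i)$. If $b=2$, then $a$ also centralises the other factors of~\eqref{eq4}. For an involution of $E_k(y)$, this is because it centralises $\rho\leq U_i(y)$ and the line $\lambda$ of the irreducible $E_i$-module $M$.

By coprime action, $a$ centralises $\OO_p(E_i)$. The automorphisms of $E_i$ that are trivial on $\OO_p(E_i)$ and on the quotient form a $p$-group, so $a$ centralises $E_i$. This proves (b).

For (c), it remains to see that $E_k(y)\cap G_{xy}=\OO_3(E_k(y))\langle z\rangle$ is generated by the conjugates of an involution $z\in E_k(y)$. This holds because $z$ inverts all the non-central chief factors in (a), and $\OO_3(E_k(y))=[\OO_3(E_k(y)),E_k(y)]$.
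\end{proof}

We identify $I_x$ and $I_y$ with $\{1,\ldots,n\}$, and let $K$ be the transitive group that $G_x$ induces on this set.

We shall use the standard embedding into a wreath product. Let $A$ act transitively on $\{1,\ldots,n\}$, let $\varphi\colon A_1\to P$ be a homomorphism from the stabiliser of $1$, and choose $g_i\in A$ with $1^{g_i}=i$ and $g_1=1$. Then $\varphi$ induces a homomorphism $A\to P\wr\Sym(n)$ compatible with the action on indices. Its kernel is $\bigcap_i(\ker\varphi)^{g_i}$. It sends an element $a$ fixing all indices to $(\varphi(g_iag_i^{-1}))_i$.

We also need the known classification in valency $4$, due to Gardiner~\cite{Gardiner} and Weiss~\cite{WeissPres}; see the list in~\cite{Potocnik}.

\begin{GW}
Let $A$ and $C^+$ be finite groups with a common subgroup $C$, of index $4$ and $2$ respectively. Suppose that no non-identity subgroup of $C$ is normal in both, that $A$ is $2$-transitive on the cosets of $C$, and that $|A|>144$. Then $A$ is isomorphic to a maximal parabolic subgroup of $\PSL_3(3)$ or $G_2(3)$, with $C$ corresponding to a Borel subgroup.
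\end{GW}

In both groups a split maximal torus has order $4$ and acts non-trivially on every root subgroup. So the Borel subgroup is the normal closure of its Sylow $2$-subgroup.

\begin{proof}[Proof of Theorem~\ref{thm2}]
\emph{The case $p=2$.} Here $b=1$, and $E\cong\Alt(4)^n$ by Lemma~\ref{match}. Put $U(x)=\prod_iU_i(x)$ and $H=EU(y)$. Then $H\unlhd EG_{xy}=G_x$. By Lemma~\ref{match}(a), $|H|=24^n$ and $H$ induces $\SL_2(2)^n$ on $U(x)$. Hence $\Cen_H(E)\leq\Cen_{U(x)}(E)=1$.

So conjugation on $E$ maps $G_x$ onto $\Sym(4)\wr K$, and maps $H$ isomorphically onto the base group. Choose the identifications so that the Sylow $2$-subgroup $U(x)U(y)$ of $H$ has the same image in every coordinate. Let $Y$ be the preimage of $K$. Then $G_x=H\rtimes Y$, the group $Y$ acts on $H$ by permuting coordinates, and $Y$ fixes $y$.

The stabiliser $Y_1$ of the index $1$ normalises $U_1(x)U_1(y)$. This group has order $8$ and projects injectively to the first coordinate of $H$, so $Y_1$ centralises it. Moreover, $U_1(x)U_1(y)$ induces a Sylow $2$-subgroup of $\Aut(E_1(y))\cong\Sym(4)$. Hence $Y_1$ induces a group of order at most $2$ on $E_1(y)$.

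This yields a homomorphism $Y\to C_2\wr K$. Its kernel lies in $\Cen_{G_{xy}}(E(x))\cap\Cen_{G_{xy}}(E(y))$, which is trivial by Lemma~\ref{basic}(a). The local action lies between $\Sym(3)^n$ and $\Sym(3)\wr\Sym(n)$, so it is $\Sym(3)\wr K$. Thus (a) holds.

\smallskip

\emph{The case $p=3$.} Let $A_1$, $C_1$ and $C_1^+$ be the stabilisers of the index $1$ in $G_x$, $G_{xy}$ and $G_{\{x,y\}}$. Then $A_1=EC_1$. As $G_{xy}$ is transitive on indices, $|C_1^+:C_1|=2$.

Put $A^\circ=E_1(x)C_1$. The cosets of $C_1$ in $A^\circ$ correspond to the four values of the first coordinate on $\Gamma(x)$. By Lemma~\ref{match}(c), an involution of $E_k(y)$ induces an odd permutation on the $k$th coordinate and acts trivially on the others. So $A^\circ$ induces $\Sym(4)$ on these cosets, and the local action is $\Sym(4)\wr K$.

Let $R$ be the largest subgroup of $C_1$ that is normal in both $A^\circ$ and $C_1^+$. It acts trivially on the first coordinates of $\Gamma(x)$ and $\Gamma(y)$. By Lemma~\ref{match}(a), the image of $\OO_3(E_1(x))$ in $P=A^\circ/R$ is non-trivial, and so has order at least $9$. Thus $|P|\geq9\cdot24>144$. By the Gardiner--Weiss theorem, $P$ is as in (b), with Borel subgroup $C_1/R$.

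Put $R_k=(E_k(x)\cap G_{xy})(E_k(y)\cap G_{xy})$. The group $\langle R_k\mid k\neq1\rangle$ is normalised by $C_1^+$, and by Lemma~\ref{match} it is centralised by $E_1(x)$. So it lies in $R$. The signs on the two first coordinates map $R_1$ onto $C_2\times C_2$. Hence the image of $R_1$ in $C_1/R$ is a normal subgroup containing a Sylow $2$-subgroup, and so is all of $C_1/R$.

Let $E^*=\prod_{k\neq1}E_k(x)$. Then $A_1=E^*A^\circ$. Comparing coordinates gives
\[E^*\cap A^\circ=\prod_{k\neq1}(E_k(x)\cap G_{xy})\leq R.\]
So $A^\circ\to P$ extends to a homomorphism $\varphi\colon A_1\to P$ with kernel $E^*R$.

Let $\Phi\colon G_x\to P\wr K$ be induced by $\varphi$, with all $g_i\in G_{xy}$. Its kernel fixes every coordinate, so it lies in $G_{xy}$ and equals $\bigcap_iR^{g_i}$. This group is normal in $G_{\{x,y\}}$ as well as in $G_x$, so $\Phi$ is injective. Now $\varphi$ maps $E_1(x)R_1$ onto $P$, and is trivial on $E_k(x)R_k$ for $k\neq1$. Therefore the image of $\Phi$ contains the first factor of $P^n$, and hence all of $P^n$. Thus $G_x\cong P\wr K$.

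\smallskip

\emph{Existence.} Let $\Delta$ be the incidence graph of the generalised quadrangle of order $2$, the projective plane of order $3$ or the split Cayley hexagon of order $3$. Let $S$ be $\Alt(6)$, $\PSL_3(3)$ or $G_2(3)$ respectively. Then $\Aut(\Delta)/S$ is an elementary abelian $2$-group, and some $\tau\in\Aut(\Delta)$ interchanges the two parts $\Delta_0$ and $\Delta_1$.

Fix a vertex $\delta$. In the first case $S_\delta\cong\Sym(4)$ and $\Aut(\Delta)_\delta=S_\delta\times\langle c\rangle$, where the involution $c$ fixes every vertex within distance $2$ of $\delta$. We regard the given group $Y$ as a subgroup of $\langle c\rangle\wr K$. In the other two cases $S_\delta=P$, and we put $Y=K$.

Let $\Gamma$ have vertex set $\Delta_0^n\cup\Delta_1^n$, two tuples being adjacent when they are adjacent in every coordinate. This graph is connected, and $G=\langle S^n,Y,(\tau,\ldots,\tau)\rangle$ is vertex-transitive. As $(\tau,\ldots,\tau)$ is central of order $2$ modulo $S^n$, the stabiliser of $v=(\delta,\ldots,\delta)$ is $S_\delta^n\rtimes Y$. The local action is $\Sym(p+1)\wr K$, which is primitive of affine type. Since $|S_\delta|>(p+1)!\,p!$, the group $G_{uv}^{[1]}\cap S^n$ is non-trivial.
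\end{proof}

In these examples $G_v^{[2]}\neq1$ when $Y=C_2\wr K$. Root elations show that $G_v^{[3]}\neq1$ when $S=G_2(3)$. This is the sharpness asserted in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor}]
If $G_{uv}^{[1]}=1$, then $G_v^{[1]}$ embeds in $G_{uv}^{\Gamma(u)}$, so $|G_v|\leq|L|^2/d$. Equality holds for $L\wr\Sym(2)$ acting on the complete bipartite graph of valency $d$.

If $G_{uv}^{[1]}\neq1$, then Theorem~\ref{thm2} applies. The largest value of $|G_v|$ is $48^n|K|=8^n|L|$ in case (a) and $11664^n|K|=486^n|L|$ in case (b).

Finally, $|L|\leq d\,|\GL_\ell(r)|$, with equality for the full affine group. The last assertion therefore follows from the inequalities $48^nn!\leq3^n|\GL_n(3)|^2$ and $11664^nn!\leq4^n|\GL_{2n}(2)|^2$. These hold for $n=2$, and for larger $n$ by induction.
\end{proof}

\end{document}
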